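# The Number of Vibrational and Ghost-Vibrational Resonances in the Sawtooth Chua's Circuit Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the modified Chua's circuit with a sawtooth characteristic suggest that $N$ breakpoints produce $N$ hysteretic resonances. We prove this rule for every $N$ in the regime of a weak signal and a fast auxiliary force, and we find where it fails. Outside arbitrarily short intervals around $2N$ explicit thresholds, we determine all attractors of the discontinuous equation and their response amplitudes. There are exactly $N$ hysteresis loops, and their widths converge to a constant fixed by a zero of the Hurwitz zeta function. In an explicit band of signal frequencies the $N$ resonances become $N$ antiresonances. The response at infinite forcing amplitude, previously reported to grow with $N$, is independent of $N$. For a slow signal with a missing fundamental we obtain $N$ weak ghost resonances with an exact scaling exponent, together with the onset and height of the first large ghost resonance.

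## I. Introduction

Replacing the diode of Chua's circuit by a sawtooth element gives a multi-scroll system in which the number of stable equilibria can be chosen freely [Yu *et al.*, 2007]. It is therefore a natural model for asking how multistability affects the amplification of a weak signal.

One mechanism of amplification is *vibrational resonance*, in which a force of high frequency $\Omega$ enhances the response at a low frequency $\omega$ [Landa & McClintock, 2000]. Approximate theories exist for smooth oscillators, including multistable ones [Rajasekar *et al.*, 2011]. A fast force can also create a response at a fundamental frequency that is absent from the input. This is *ghost-vibrational resonance* [Rajamani *et al.*, 2014], a deterministic counterpart of the noise-induced effect of Chialvo *et al.* [2002]. Vibrational resonance has been measured in Chua's circuit by Jothimurugan *et al.* [2013], who noted that the piecewise-linear characteristic obstructs the usual theory.

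The closest work to ours is that of Abirami *et al.* [2014]. They found numerically that the sawtooth circuit with $N$ breakpoints has $N$ resonances of each kind, with hysteresis, and they described the coexisting orbits. Usama *et al.* [2021] compared the sawtooth with a truncated sinusoid, also numerically. The review of Yang *et al.* [2024] records the rule of $N$ peaks as typical behaviour. We know of no proof of the rule and of no formula for the thresholds or amplitudes.

Our starting point is classical. A fast force smooths a nonlinearity [Zames & Shneydor, 1976], and a sinusoid turns a step into an arcsine [Gelb & Vander Velde, 1968]. Averaging has been justified for discontinuous systems when the amplitude density of the force is bounded [Iannelli *et al.*, 2006], which is not the case for a sinusoid. It has also been justified near orbits that cross the discontinuities transversally [Makarenkov, 2008]. We prove the estimates needed here directly, using a Lyapunov function of Lur'e–Postnikov type [Yakubovich *et al.*, 2004].

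The goal of this paper is a complete description of the long-time dynamics for arbitrary $N$. The main new steps are an exact count of the equilibria of the smoothed circuit and a proof that they account for all attractors of the original equation. No simulation is used. All numbers below are evaluations of our formulas or quoted values.

Section II treats a signal with one frequency, Sec. III treats a signal with a missing fundamental, and Sec. IV contains the conclusions.

## II. Vibrational Resonance in the Sawtooth Circuit Equation

We measure the variables and the forcing amplitudes in units of $A$, half the period of the sawtooth. The equation studied by Abirami *et al.* [2014] then reads
$$
\dot x=\alpha y-ax+a\,q(x)+S(t)+g\cos\Omega t,\qquad \dot y=x-y+z,\qquad \dot z=-\beta y, \tag{1}
$$
$$
q(x)=\sum_{j=1}^N\operatorname{sgn}(x-b_j),\qquad b_j=2j-N-1,\qquad a=\alpha\xi .
$$
The sawtooth is $\xi(x-q(x))$, and the $b_j$ are its breakpoints. In this section $S=f\cos\omega t$. Solutions are understood in Filippov's sense, so $\operatorname{sgn}0$ may take any value in $[-1,1]$. Throughout the paper we assume $\alpha,\beta,\xi>0$ and
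$$
(\alpha+1)^2<4\beta. \tag{2}
$$
Both parameter sets of Abirami *et al.*, $(\alpha,\beta)=(6,16)$ and $(4,14)$, satisfy (2).

Let $M$ be the matrix of the linear part of (1), and let $e_1=(1,0,0)^T$. The transfer function from the force to $x$ is $1/D(s)$, where
$$
D(s)=s+a-\frac{\alpha s}{s^2+s+\beta}.
$$
With $u=\beta-\nu^2$, condition (2) gives $\operatorname{Im}D(i\nu)=\nu\,[u^2-(1+\alpha)u+\beta]/(u^2+\nu^2)>0$ for $\nu>0$.

The matrix $J(\kappa)=M+a\kappa\,e_1e_1^T$ has the characteristic polynomial
$$
(s^2+s+\beta)(D(s)-a\kappa)=s^3+(1+\mu)s^2+(\beta-\alpha+\mu)s+\beta\mu,\qquad \mu=a(1-\kappa).
$$
For $\kappa<1$ it is stable by the Routh–Hurwitz test, because (2) gives $\mu^2+(1-\alpha)\mu+\beta-\alpha>0$. In particular $M$ is stable. For $\kappa>1$ it has a positive root and no root on the imaginary axis.

We subtract the periodic response of the linear part to $g\cos\Omega t$. Then $x=X+r\cos\theta$, where $\theta=\Omega t-\varphi$ for a constant $\varphi$, and the remainder $U=(X,Y,Z)$ obeys
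$$
\dot U=MU+e_1\,[\,a\,q(X+r\cos\theta)+S(t)\,],\qquad r=\frac{g}{|D(i\Omega)|}. \tag{3}
$$
We use $r$ as the control parameter. The response amplitude at frequency $\nu$ is
$$
Q(\nu)=\lim_{T\to\infty}\frac{2}{fT}\Big|\int_0^Tx(t)e^{-i\nu t}\,dt\Big| .
$$
In Theorems 2 and 4 the estimates apply to both the upper and the lower limit.

### A. Role of the number of breakpoints

For $n\ge1$ put $B_n=\{1-n,3-n,\dots,n-1\}$ and
$$
\kappa_n(r)=\frac2\pi\sum_{b\in B_n}\frac1{\sqrt{r^2-b^2}},\qquad r>n-1 .
$$
Set $\kappa_0=0$. The function $\kappa_n$ decreases strictly from $+\infty$ to $0$, so the equation $\kappa_n(r)=1$ has a unique root $\rho_n$. For example, $\rho_1=2/\pi$ and $\rho_2=\sqrt{1+16/\pi^2}$. Lemma 1 below shows that $n-1<\rho_n<n$.

Put $\rho_0=0$, $I_n=(\rho_n,n+1)$ for $0\le n<N$, and $I_N=(\rho_N,\infty)$. The *centres of order $n$* are the $N+1-n$ points
$$
c=2l+n-N,\qquad l=0,\dots,N-n .
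$$
For $n\geq1$ they are the midpoints of the blocks of $n$ consecutive breakpoints. For $n=0$ they are the stable equilibria of the unforced circuit.

**Theorem 1.** *Fix $N\ge1$, $\omega>0$ and a compact set $K\subset(0,\infty)$ that avoids the thresholds $\rho_n$ and $n$, $1\le n\le N$. There are $f_0,\Omega_0>0$ such that the following statements hold for $r\in K$, $0<f\le f_0$ and $\Omega\ge\Omega_0$.*

*(a) If $r\in I_n$, each centre $c$ of order $n$ carries an exponentially stable response*
$$
x(t)=c+r\cos\theta+O(f+\Omega^{-1}).
$$
*It crosses exactly $n$ breakpoints and is a continuous function of the two forcing phases.*

*(b) On each of these responses, $Q(\omega)=Q_n(r)+O(f+\Omega^{-1})$, where*
$$
Q_n(r)=\frac1{|D(i\omega)-a\kappa_n(r)|}. \tag{4}
$$

*(c) Every solution converges to one of these responses or to one of finitely many unstable responses. The second alternative occurs only for a set of initial states of measure zero.*

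*For a given $n$, parts (a) and (b) hold on every compact subset of $I_n$, including thresholds that belong to other orders.*

Thus the orders $n-1$ and $n$ coexist for $\rho_n<r<n$, and only one order is present elsewhere. There are no further attractors, whether subharmonic or chaotic.

A forward sweep of $r$ keeps the order $n-1$ until $r=n$, and then only the order $n$ is available. A reverse sweep keeps the order $n$ down to $r=\rho_n$. We call the two curves formed in this way from the functions $Q_n$ the *limiting resonance curves*. At a jump we use the larger one-sided limit when counting maxima, and the smaller one when counting minima. Define
$$
\kappa^*=\frac{\operatorname{Re}D(i\omega)}a=1-\frac{\omega^2}{\xi\,[(\beta-\omega^2)^2+\omega^2]} .
$$

**Corollary 1.**

1. *There are exactly $N$ hysteresis intervals, namely $(\rho_n,n)$ for $1\le n\le N$. The $n$th interval does not depend on $N$.*
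2. *If $\kappa^*>0$, each limiting curve has exactly $N$ strict local maxima. If $\kappa^*>1/2$, all of them exceed the value $Q_0$ obtained without the fast force.*
3. *If $\kappa^*\le0$, then $Q_n<Q_0$ for all $n\ge1$, and each limiting curve has exactly $N$ strict local minima. This occurs precisely when $\xi\le1$ and $|\beta-\omega^2|\le\omega\sqrt{1/\xi-1}$.*
4. *As $n\to\infty$, the width $n-\rho_n$ tends to $1-2u_0\approx0.395$, where $u_0\approx0.3027$ is the positive zero of the Hurwitz function $u\mapsto\zeta(\frac12,u)$. If $\kappa^*>0$, the height of the $n$th peak, $n<N$, tends to $1/|D(i\omega)-a|$ in both sweep directions.*

For $\beta=16$ and $\xi=0.25$, the antiresonance band of item 3 is approximately $3.23\le\omega\le4.96$.

The table compares the formulas with the data of Abirami *et al.* [2014] in their units. Their parameters are $\alpha=6$, $\beta=16$, $\xi=0.25$, $A=0.5$, $f=0.1$, $\omega=1$ and $\Omega=10$. We do not claim that these values satisfy $f\le f_0$ and $\Omega\ge\Omega_0$.

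| Quantity | Formula | Reported |
|---|---|---|
| Spacing of the jumps in $g$ | 5.40 | 5.30, 5.33 |
| $Q$ of order 0 | 0.628 | 0.628 |
| $Q$ at the birth of orders 1 and 2 | 1.66, 1.66 | 1.69, 1.67 |
| $Q$ of order 1 at $g=8.89$ | 0.93 | 0.92 |
| $g$ at the birth of orders 1 and 2 | 3.44, 8.74 | 3.74, 8.89 |
| $g$ at the first two forward jumps | 5.40, 10.80 | 4.74, 9.87 |

The last row is sensitive to the finite signal. For example, the response of order 0 is exactly linear, and the sum of its two amplitudes reaches the breakpoint at $g=4.72$.

### B. Origin of the jumps

Averaging (3) over $\theta$ with $S=0$ gives
$$
\dot U=G(U):=MU+e_1a\,q_r(X),\qquad q_r(X)=\frac2\pi\sum_{j=1}^N\arcsin\frac{X-b_j}{r}, \tag{5}
$$
where $\arcsin$ is continued by $\pm\pi/2$ outside $[-1,1]$. The equilibria are the points $(X,0,-X)$ with $q_r(X)=X$. The Jacobian there is $J(q_r'(X))$.

**Lemma 1.** *We have $n-1<\rho_n<n$ for all $n\ge1$. For $r\notin\{1,\dots,N\}$, the solutions of $q_r(X)=X$ are exactly the following.*

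*(i) The centres of order $n$, when $n-1<r<n+1$, or when $n=N$ and $r>N-1$. At these points $q_r'=\kappa_n(r)$.*

*(ii) Two points $c\pm v_n(r)$ next to each centre $c$ of order $n\ge1$, when $\rho_n<r<n$. At these points $q_r'>1$.*

*For none of these solutions is $X\pm r$ a breakpoint.*

*Proof.* Suppose that the window $[X-r,X+r]$ contains exactly $n$ breakpoints and has $l$ breakpoints to its left. The breakpoints outside the window contribute $l-(N-l-n)=c$ to $q_r$, and $c$ is a centre of order $n$. With $v=X-c$ we obtain $q_r(X)-X=\psi_n(v)$, where $\psi_0(v)=-v$ and
$$
\psi_n(v)=\frac2\pi\sum_{b\in B_n}\arcsin\frac{v-b}r-v,\qquad |v|\le r-n+1 .
$$
Since $B_n$ is symmetric, $\psi_n$ is odd and
$$
\psi_n(v)+v=\sum_{p\text{ odd}}\kappa_{n,p}(r)\,v^p,\qquad
\kappa_{n,p}(r)=\frac{2}{\pi\,p!\,r^p}\sum_{b\in B_n}\arcsin^{(p)}\!\Big(\frac br\Big). \tag{6}
$$
Here $\kappa_{n,1}=\kappa_n$, and we set $\kappa_{0,p}=0$.

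For odd $p$, the derivative $\arcsin^{(p)}$ is even, positive and convex, and it increases on $[0,1)$. Each point of $B_{n-1}$ is the midpoint of two neighbouring points of $B_n$. Hence, for $n\geq 1$ and $r>n-1$,
$$
\kappa_{n,p}\text{ decreases strictly in }r,\qquad \kappa_{n,p}(r)>\kappa_{n-1,p}(r)\geq0 . \tag{7}
$$
In particular, $\psi_n$ is strictly convex on $[0,r-n+1]$. Its zeros are therefore controlled by its value at the right endpoint,
$$
\Psi_n(r)=\psi_n(r-n+1)=\frac2\pi\sum_{l=0}^{n-1}\arcsin\Big(1-\frac{2l}r\Big)-(r-n+1).
$$

*The case $r\ge n$.* At $r=n$ the terms with indices $l$ and $n-l$ cancel, so $\Psi_n(n)=0$. Strict convexity then gives $\psi_n'(0)<0$, that is, $\kappa_n(n)<1$. This proves $\rho_n<n$. Moreover, for $r\ge n$,
$$
\Psi_n'(r)=\frac2{\pi r}\sum_{l=1}^{n-1}\sqrt{\frac l{r-l}}-1<\frac2{\pi r}\int_0^r\sqrt{\frac u{r-u}}\,du-1=0,
$$
because the integrand is increasing. So $\Psi_n(r)<0$ for $r>n$, and convexity gives
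$$
\psi_n(v)<0\quad\text{for }0<v\le r-n+1,\ r>n. \tag{8}
$$
This also holds for $n=0$.

*The case $n-1<r<n$.* Separating the term $l=0$ in $\Psi_n$ gives
$$
\Psi_n(r)=\psi_{n-1}(r-n)=-\psi_{n-1}(n-r).
$$
This is positive, by (8) with $n-1$ in place of $n$. Thus $\psi_n$ has a positive zero exactly when $\psi_n'(0)=\kappa_n-1<0$, that is, when $r>\rho_n$. The zero $v_n$ is unique, it satisfies $v_n<r-n+1$, and $\psi_n'(v_n)>0$.

It remains to check which zeros have a window containing precisely the assumed block. For $v=0$ this is the condition in (i), because the nearest breakpoint outside the block, if there is one, is at distance $n+1$. For $v=\pm v_n$ it is automatic, because $v_n+r<n+1$. All these inequalities are strict, which gives the last assertion. ∎

For $r\in K$, all equilibria of (5) are therefore hyperbolic, and the stable ones are exactly the centres of order $n$ with $r\in I_n$. They become stable at $r=\rho_n$ by shedding two saddles. For $n<N$ they lose stability at $r=n+1$, when the oscillation reaches the next breakpoint.

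*Proof of Corollary 1.* Item 1 follows from Theorem 1 and the inequalities $n-1<\rho_n<n$.

By (4), $Q_n$ is a strictly decreasing function of $|\kappa_n-\kappa^*|$. Each limiting curve consists of a constant piece of order 0 and $N$ further pieces. On each of the latter, $\kappa$ decreases strictly as $r$ increases, and on the last one it tends to $0$. By (7), $\kappa$ jumps upward at every junction.

Let $\kappa^*>0$. Each of the $N$ pieces is unimodal and has one maximizer. If the maximizer is the left endpoint, then $\kappa\le\kappa^*$ there, and the preceding piece ends at a smaller $\kappa$. If it is the right endpoint, then $\kappa\ge\kappa^*$ there, and the next piece starts at a larger $\kappa$. In either case the adjacent value of $Q$ is lower. Hence the $N$ maximizers are distinct strict local maxima, and there are no others. Also, $Q_n>Q_0$ is equivalent to $0<\kappa_n<2\kappa^*$, and $\kappa_n\le1$ on all pieces. This proves item 2.

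If $\kappa^*\le0$, then $Q$ decreases with $\kappa$. Each nonconstant piece rises and each jump is downward, which proves item 3.

For item 4 we use the Hurwitz-function correction to a Riemann sum with an endpoint singularity [Navot, 1961], which we derive for this case. Put $r=n-1+\delta$ with $0<\delta\le2$, and $u_l=\delta+2l$. By the symmetry of $B_n$,
$$
\kappa_n=\frac2{\pi r}\sum_{l=0}^{n-1}\sqrt{\frac{2r-u_l}{u_l}} .
$$
The function $\sqrt{2r/u}-\sqrt{(2r-u)/u}$ increases from $0$ to $1$ on $[0,2r]$ and has integral $(4-\pi)r$. Its sum over the points $u_l$ is therefore $(2-\pi/2)r+O(1)$. In addition,
$$
\sum_{l=0}^{n-1}(l+\delta/2)^{-1/2}=2\sqrt n+\zeta(\tfrac12,\tfrac\delta2)+O(n^{-1/2}).
$$
Combining these gives, uniformly in $\delta$,
$$
\kappa_n(r)=1+\frac{2\,\zeta(\frac12,\frac\delta2)}{\pi\sqrt r}+O(r^{-1}).
$$
The function $\zeta(\frac12,u)$ decreases strictly from $+\infty$ and is negative at $u=\frac12$. Hence $\rho_n-(n-1)\to2u_0$. The same expansion shows that $\kappa_n\to1$ uniformly on $[\rho_n,n+1]$, which gives the peak heights. ∎

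### C. Stability and amplitude of the responses

We now return to the discontinuous equation (3). Let $h=2\pi/\Omega$, let $t_m$ be the time at which $\theta=2\pi m$, and write $U_m=U(t_m)$. Denote by $\bar S_m$ the mean of $S$ over $[t_m,t_{m+1}]$.

Since $M$ is stable and $q$ and $S$ are bounded, every solution eventually stays in a fixed ball, on which $|\dot U|\le L$. The ball and $L$ are independent of $r$ and $\Omega$. We take the ball large enough to contain neighbourhoods of all equilibria of (5).

During one fast period $X$ changes by at most $Lh$. Since $q$ is monotone, the mean of $q(x)$ over that period lies between $q_r(X_m-2Lh)$ and $q_r(X_m+2Lh)$. The function $q_r$ is Hölder continuous with exponent $\frac12$, so
$$
U_{m+1}=U_m+h\,[\,G(U_m)+e_1\bar S_m+O(h^{1/2})\,]. \tag{9}
$$
Near the equilibria of Lemma 1, $q_r$ is smooth and the error $O(h^{1/2})$ improves to $O(h)$.

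**Lemma 2.** *Let $E=(X_E,0,-X_E)$ be an equilibrium of (5) such that $X_E\pm r$ are not breakpoints, and let $J$ be its Jacobian. Let $U,U'$ solve (3) with signals $S,S'$ and stay within a small distance $\varepsilon$ of $E$ on $[t_m,t_{m+1}]$. For small $h$, the difference $\Delta=U-U'$ satisfies*
$$
\Delta_{m+1}=(I+hJ)\Delta_m+he_1(\bar S_m-\bar S'_m)+O\big(h(\varepsilon+h)(|\Delta_m|+\|S-S'\|_\infty)\big). \tag{10}
$$

*Proof.* Breakpoints with $|b-X_E|>r$ are not reached. A breakpoint with $|b-X_E|<r$ can be reached only on two short arcs of $\theta$. On each arc $\dot x$ has a fixed sign, and
$$
|\dot x|=\Omega\,d_b\,(1+O(\varepsilon+h)),\qquad d_b=\sqrt{r^2-(b-X_E)^2}.
$$
So each solution crosses $b$ exactly once on each arc.

Let $\tau$ and $\tau'$ be the two crossing times on one arc, and write $\Delta_X=X-X'$. Since $x(\tau)=b=x'(\tau')$, we have $x(\tau)-x(\tau')=-\Delta_X(\tau')$. Between $\tau$ and $\tau'$, the functions $\operatorname{sgn}(x-b)$ and $\operatorname{sgn}(x'-b)$ differ by $\pm2$. The arc therefore contributes
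$$
\frac{2\Delta_X(\tau')}{\Omega d_b}\,(1+O(\varepsilon+h))
$$
to $\int(q(x)-q(x'))\,dt$.

In particular, $\int|q(x)-q(x')|\,dt=O(h\sup|\Delta|)$. Equation (3) then gives $\sup|\Delta-\Delta_m|=O(h(|\Delta_m|+\|S-S'\|_\infty))$ over the period. Finally, the sum of $2/(\Omega d_b)$ over both arcs and all crossed breakpoints equals $h\,q_r'(X_E)$. Integrating the equation for $\Delta$ over the period proves (10). ∎

*Proof of Theorem 1(a) and (b).* Let $E$ be a hyperbolic equilibrium as in Lemma 2. Split vectors into stable and unstable components of $J$, and use the maximum of adapted norms on the two subspaces. There is $\lambda>0$ such that, for small $h$, the matrix $I+hJ$ contracts the stable component by $1-\lambda h$ and expands the unstable component by $1+\lambda h$.

Summing geometric series shows that, for bounded $F_m$, the recursion $\Delta_{m+1}=(I+hJ)\Delta_m+hF_m$ has a unique bounded solution on $\mathbb Z$. It satisfies
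$$
\sup|\Delta_m|\le C\sup|F_m|, \tag{11}
$$
with $C$ independent of $h$.

By Lemma 2, the period map is single-valued on a small ball of radius $\delta$ about $E$ and has the form
$$
U_{m+1}-E=(I+hJ)(U_m-E)+hF_m(U_m).
$$
Here $F_m$ has Lipschitz constant $O(\delta+h)$, and $F_m(E)=O(f+h)$ by (9). Fix $\delta$ small. By (11) and the contraction principle, exactly one orbit stays in the ball for all $m\in\mathbb Z$. Its distance from $E$ is $O(f+h)$. We call it the *response at $E$*.

By uniqueness, this response is a function of the two forcing phases. By (10) and (11), it depends continuously on them. So it is periodic or quasiperiodic, and its amplitude $Q$ exists.

Now let two orbits stay in the ball for all $m\ge m_0$, and let $\Delta^s,\Delta^u$ be the components of their difference. For small $\delta$ and $h$, the error in (10) is at most $\lambda h|\Delta_m|/2$. If $|\Delta^u|>|\Delta^s|$ at some step, this inequality persists and $|\Delta^u|$ grows geometrically, which is impossible. Hence $|\Delta^u|\le|\Delta^s|$ for all $m\geq m_0$, and $|\Delta|$ shrinks by the factor $1-\lambda h/2$ at each step. This has two consequences:

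- Every orbit that stays in the ball converges exponentially to the response at $E$.
- If $E$ is a saddle, the states of such orbits at time $t_{m_0}$ lie on a Lipschitz graph over the stable subspace, and so form a null set.

If $E$ is stable, the period maps contract the ball into itself. Together with Lemma 1, this proves (a).

For (b), let $U^0$ be the response at $E$ when $S=0$. It has period $h$, so it has no component at $\omega<\Omega$. Apply (10) to $\Delta=U-U^0$ with $\varepsilon=O(f+h)$. Then (11) gives $\Delta=O(f)$, so the error in (10) is $O(hf(f+h))$.

The periodic solution $\Delta^{\rm lin}$ of $\dot\Delta=J\Delta+e_1S$ satisfies the same recursion with error $O(h^2f)$. A second use of (11) gives $\Delta=\Delta^{\rm lin}+O(f(f+h))$ at the times $t_m$. This extends to all times, since both functions vary by $O(hf)$ in one fast period. The first component of $\Delta^{\rm lin}$ is
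$$
f\operatorname{Re}\frac{e^{i\omega t}}{D(i\omega)-a\kappa_n},
$$
which proves (b). The constants are uniform on compact subsets of $I_n$. ∎

### D. Basins of attraction

*Proof of Theorem 1(c).* By (2) we can choose $\chi\in(0,1)$ with $(\alpha+\chi)^2<4\chi\beta$. Write $G=(w,v,-\beta Y)$, so that $v=X-Y+Z$, and define
$$
V=a\int_0^X(u-q_r(u))\,du+\Big(\beta-\frac\alpha2\Big)Y^2+\chi Yv+v^2 .
$$
Along (5) we have $a(X-q_r(X))=\alpha Y-w$, $\dot Y=v$ and $\dot v=w-v-\beta Y$. Substitution gives
$$
\nabla V\cdot G=-\Big(w-v-\frac{\alpha+\chi}2Y\Big)^2-(1-\chi)v^2-\Big(\chi\beta-\frac{(\alpha+\chi)^2}4\Big)Y^2\le-\gamma|G|^2
$$
for some $\gamma>0$. The gradient of $V$ is Hölder continuous with exponent $\frac12$. So (9) yields, for the true dynamics,
$$
V(U_{m+1})-V(U_m)\le h\,[\,-\gamma|G(U_m)|^2+C(h^{1/2}+|\bar S_m|)\,]. \tag{12}
$$

Surround the finitely many equilibria by disjoint Euclidean balls of radius $\delta$, small enough for Sec. II C to apply. Let $G_1>0$ be a lower bound for $|G|$ on the shells $\delta/2\le|U-E|\le\delta$, and put $\eta=\gamma G_1^2\delta/(8L)$. Choose $\delta'<\delta/4$ so that $V$ varies by less than $\eta/2$ on each ball of radius $2\delta'$.

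Next take $h$ and $f$ so small that $Lh<\delta'$ and that every step starting outside the $\delta'$-balls lowers $V$ by at least $\gamma h|G(U_m)|^2/2$. All these choices can be made uniformly for $r\in K$.

Since $V$ is bounded along the orbit, the orbit visits the $\delta'$-balls infinitely often. Suppose that it enters the $\delta'$-ball of $E$ and later leaves the $\delta$-ball of $E$. From its entry until the step after its last visit to the $\delta'$-ball, $V$ gains less than $\eta/2$. The orbit then takes at least $\delta/(4Lh)$ steps in the shell, during which $V$ loses at least $\eta$. After that, $V$ keeps decreasing until the next visit to a $\delta'$-ball.

Each such episode therefore lowers $V$ by at least $\eta/2$, and only finitely many can occur. The orbit eventually stays in one $\delta$-ball and, by Sec. II C, converges to the response there.

Finally, $q$ is nondecreasing, so the difference of any two solutions of (3) satisfies $\frac d{dt}|\Delta|^2\ge-2\|M\|\,|\Delta|^2$. Thus $U(0)$ is a Lipschitz function of $U(t_m)$ for $t_m>0$. The initial states that lead to a saddle response lie in countably many Lipschitz images of the null sets found in Sec. II C. They form a null set. ∎

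### E. Response at large forcing amplitude

Abirami *et al.* [2014] computed $Q=0.62581+0.001N$ at $g=2000$ and concluded that the limit as $g\to\infty$ grows linearly with $N$. The next result shows that this dependence belongs to the $1/g$ correction. It needs neither small $f$ nor large $\Omega$.

**Theorem 2.** *Fix $f>0$ and $\Omega>\omega$. As $g\to\infty$, every solution satisfies*
$$
Q(\omega)=\frac1{|D(i\omega)|}\Big[1+\frac{2aN|D(i\Omega)|}{\pi g}\operatorname{Re}\frac1{D(i\omega)}\Big]+O(g^{-2}). \tag{13}
$$

*Proof.* After a transient, $X$ and $\dot X$ are bounded independently of $r$. Let $\tau_l=\tau_0+\pi l/\Omega$ be the zeros of $\cos\theta$. For large $r$, the solution crosses each breakpoint once near each $\tau_l$, with speed $r\Omega(1+O(1/r))$.

Thus $q(x)-N\operatorname{sgn}\cos\theta$ is a train of bounded pulses of width $O(1/r)$. Since $\sum_j b_j=0$, the signed area near $\tau_l$ is
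$$
\sum_{j=1}^N\frac{2(X(\tau_l)-b_j)}{r\Omega}+O(r^{-2})=\frac{2NX(\tau_l)}{r\Omega}+O(r^{-2}).
$$
Because $M$ is stable, it follows that eventually
$$
X=f\operatorname{Re}[e^{i\omega t}/D(i\omega)]+W(t)+O(1/r).
$$
Here $W$ is the steady linear response to the square wave $aN\operatorname{sgn}\cos\theta$, so $W(t+\pi/\Omega)=-W(t)$.

Since $0<\omega<\Omega$, both $e^{-2i\omega\tau_l}$ and $(-1)^le^{-i\omega\tau_l}$ have mean zero over $l$. The mean of $X(\tau_l)e^{-i\omega\tau_l}$ is therefore $f/(2D(i\omega))+O(1/r)$. The square wave has no component at $\omega$, so the time average of $q(x)e^{-i\omega t}$ is $Nf/(\pi rD(i\omega))+O(r^{-2})$. Inserting this in (3) gives
$$
Q=\frac1{|D(i\omega)|}\Big|1+\frac{2aN}{\pi rD(i\omega)}\Big|+O(r^{-2}),
$$
which is (13). ∎

At the parameters of the table and $g=2000$, the two leading terms give $0.6283+0.00094N$, close to the reported fit. The limit itself is $0.6283$ for every $N$.

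## III. Resonance with a Missing Fundamental

We now take
$$
S(t)=f\sigma(\omega_0t),\qquad \sigma(\tau)=\sum_{j=k}^{k+n_f-1}\cos j\tau,\qquad k\ge2,\quad n_f\ge2,
$$
so that the frequency $\omega_0$ is absent from the input. The proofs of Theorem 1(a) and (c) use only the size and periodicity of $S$. Both statements remain true, with $f_0$ and $\Omega_0$ independent of $\omega_0\in(0,1]$.

### A. Ghost resonances for a weak signal

Let $C_p$ be the number of ordered $p$-tuples from $\{\pm k,\dots,\pm(k+n_f-1)\}$ with sum $1$, and put
$$
p_0=2\Big\lceil\frac{k-1}{n_f-1}\Big\rceil+1 .
$$

**Theorem 3.** *Let $r$ range over a compact subset of $I_n$, let $f$ be small and let $\Omega$ be large. On the responses of order $n$,*
$$
Q(\omega_0)=\sum_{p\ge p_0,\ p\text{ odd}}\frac{C_p\,\gamma_{n,p}(r)}{2^{p-1}a^p}\,f^{p-1}+O\Big(\omega_0+\frac1{f\Omega}\Big), \tag{14}
$$
*where $C_{p_0}>0$ and $\gamma_{0,p}=0$. For $n\ge1$, the coefficients $\gamma_{n,p}$ are positive and strictly decreasing in $r$, and $\gamma_{n,p}>\gamma_{n-1,p}$ on $I_n\cap I_{n-1}$.*

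*The leading term, of order $f^{p_0-1}$, is double-valued on exactly the $N$ intervals $(\rho_n,n)$. In a forward sweep it has exactly $N$ strict local maxima, at $r=1,\dots,N$, and it tends to zero as $r\to\infty$.*

*Proof.* For a small constant signal $S_0$, the centre $c$ moves to the equilibrium $E(S_0)=(c+v,0,-c-v)$ of $G+e_1S_0$. By (6),
$$
v=\frac1{1-\kappa_n}\Big(\frac{S_0}a+\sum_{p\ge3,\ p\text{ odd}}\kappa_{n,p}v^p\Big).
$$
The analytic implicit function theorem gives a convergent expansion $v=\sum_{p\text{ odd}}\gamma_{n,p}(S_0/a)^p$.

Compare coefficients. For $p\ge3$, $\gamma_{n,p}$ is a nonzero polynomial with positive coefficients in $(1-\kappa_n)^{-1},\kappa_{n,3},\dots,\kappa_{n,p}$. The polynomial does not depend on $n$, and each monomial contains a factor $\kappa_{n,j}$ with $j\ge3$. The stated inequalities follow from (7). They also hold at $r=n$, which gives the $N$ maxima. The decay follows because $\kappa_{N,j}\to0$ as $r\to\infty$.

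By (9) with its improved error, the sequence $E(S(t_m))$ satisfies the period recursion up to $O(h(h+f\omega_0))$. The period maps contract by the factor $1-\lambda h/2$, so $U(t)=E(S(t))+O(h+f\omega_0)$. The coefficient of $\cos\tau$ in $\sigma(\tau)^p$ is $2^{1-p}C_p$. This gives (14), except for the starting index.

Consider a tuple of odd length in which the less frequent sign occurs $l$ times. Its sum, taken with the sign of the majority, is at least $k-l(n_f-1)$. A sum of $1$ therefore requires $l\ge(k-1)/(n_f-1)$, and so $p\ge p_0$.

Conversely, take $l=(p_0-1)/2$ negative entries and $l+1$ positive entries. Their sums fill all integers from $k-l(n_f-1)\le1$ to $k+(l+1)(n_f-1)$. Hence $C_{p_0}>0$. ∎

For $k=n_f=2$, the leading term of (14) is $3\kappa_{n,3}f^2/[4a^3(1-\kappa_n)^4]$. For $n_f=2$ and general $k$, its order is $f^{2k-2}$.

### B. The first large ghost resonance

The ghost amplitudes in Theorem 3 vanish with $f$. The large amplitudes seen by Abirami *et al.* [2014] come from motion between wells, which needs a finite signal. We determine the first such resonance for a slow signal.

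The maximum of $-\psi_1$ on $[0,r]$ is zero for $r\le2/\pi$ and increases with $r$ thereafter. It equals $1-r$ at the root $r_*\approx0.88$ of
$$
\sqrt{r^2-4/\pi^2}-\frac2\pi\arccos\frac2{\pi r}=1-r .
$$
Put $\vartheta=a(1-r)/f$ and $\sigma_-=-\min\sigma$. Note that $\sigma_-<n_f=\max\sigma$. When $\vartheta<\sigma_-$, let $R(\tau)=\pm1$ be the sign of $\sigma$ at the most recent phase at which $|\sigma|>\vartheta$.

**Theorem 4.** *Fix $N$, $f>0$ and $0<r\le r_*$. Suppose that $\pm\vartheta$ are not critical values of $\sigma$.*

*(a) If $\sigma_-<\vartheta<n_f$, then for small $\omega_0$ and large $\Omega$ every solution converges to the linear response about $x=N$, and $Q(\omega_0)=0$.*

*(b) If $\vartheta<\sigma_-$, then, uniformly over all solutions,*
$$
Q(\omega_0)\longrightarrow\frac N{\pi f}\Big|\int_0^{2\pi}R(\tau)e^{-i\tau}d\tau\Big|\qquad\text{as }\omega_0\to0,\ \Omega\to\infty. \tag{15}
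$$

*Proof.* Since $r<1$, a window contains at most one breakpoint. By the choice of $r_*$ and the convexity of $\psi_1$, we have $|X-q_r(X)|\le1-r$ for $|X|\le N-1+r$. Outside that interval, $q_r=\pm N$.

For a constant signal $S_0>a(1-r)$, the only equilibrium of $G+e_1S_0$ is therefore
$$
E_+(S_0)=(N+S_0/a)\,(1,0,-1).
$$
The calculation of Sec. II D applies to this vector field, with $V-S_0X$ in place of $V$ and $\bar S_m-S_0$ in place of $\bar S_m$.

Fix a small $\varepsilon>0$ and then $\delta\ll\varepsilon$. Suppose that $S(t_0)=S_0\ge a(1-r)+\varepsilon$ at a time $t_0$ after the initial transient. On a time interval of length $T$ we have $S-S_0=O(\omega_0T)$. For small $\omega_0$ and $h$, inequality (12) forces the solution to come within $\delta$ of $E_+(S_0)$. This takes at most a time $T(\varepsilon,\delta)$ that is independent of $\omega_0$ and $\Omega$.

In the half-space $X>N-1+r$ we have $q(x)=N$. There, $U-E_+(S(t))$ obeys a stable linear equation with forcing $O(\omega_0)$. So the solution stays in this half-space, within $O(\delta+\omega_0)$ of $E_+(S(t))$, for as long as $S\ge-a(1-r)+\varepsilon$.

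In case (a), this condition holds for all times once $\varepsilon$ is small enough. The steady response is then linear and has no component at $\omega_0$.

In case (b), the same argument applies with the signs reversed when $S\le-a(1-r)-\varepsilon$. Hence
$$
X=NR(\omega_0t)+S/a+O(\delta+\omega_0)
$$
outside a set of phases of measure $O(\varepsilon+\omega_0T)$ per period, and $X$ is bounded on that set. The term $S/a$ has no component at $\omega_0$. Letting $\omega_0\to0$ and $\Omega\to\infty$, and then $\delta,\varepsilon\to0$, proves (15). ∎

For $k=n_f=2$ we have $\sigma_-\approx1.634$, and the secondary maxima of $\sigma$ have height about $0.71$. When $\vartheta$ lies between these two values, $R$ has one positive pulse per period, and (15) becomes
$$
Q(\omega_0)\to\frac{4N}{\pi f}\sin\frac{\tau_1+\tau_2}2 .
$$
Here $\tau_1$ and $\tau_2$ are the least positive roots of $\sigma=\vartheta$ and $\sigma=-\vartheta$, respectively.

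Abirami *et al.* [2014] used $\alpha=4$, $\beta=14$, $\xi=0.25$, $A=0.5$, $f=0.04$ and $\Omega=2$. In their units, the onset $\vartheta=\sigma_-$ corresponds to $r=0.869<r_*$ and $g=0.649$, and the height just after onset is about $10.5N$. For $N=2$ they report an onset at $g=0.6502$ and the value $20.39$ further inside the window.

At $\omega_0=0.1$ they found this resonance to be the same for all $N>1$. Theorem 4 shows that this independence is lost as $\omega_0\to0$, because the orbit then has time to cross all the wells.

## IV. Conclusion

For a weak signal and a fast auxiliary force, we have classified the attractors of the sawtooth Chua's circuit with any number $N$ of breakpoints. The responses that cross $n$ breakpoints number $N+1-n$, are stable for $r\in I_n$, and have the amplitude (4). This proves the observed count of $N$ resonances and $N$ hysteresis loops and gives their positions and heights. It also identifies the frequency band in which the resonances are replaced by antiresonances. The same branches give $N$ weak ghost resonances. For finite signals we have corrected the large-amplitude limit of $Q$ and determined the first large ghost resonance in the slow limit.

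The constants $f_0$ and $\Omega_0$ are not explicit, and Theorem 1 does not describe the dynamics in the short excluded intervals around the thresholds. For a finite signal, the later large ghost resonances and the reported count of $2N$ ghost hysteresis loops remain unproved.
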